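\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\KR}{\mathbb K_{\mathbb R}}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}

\title[Hyperbolicity near the tropical limit]{Hyperbolic hypersurfaces and varieties near the tropical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

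\begin{document}

\begin{abstract}
We give a local criterion for all real hypersurfaces with a given tropical limit to be hyperbolic with respect to a point. The dimension, the tropical limit and the point are arbitrary. This extends a theorem of Le Texier on non-singular tropical plane curves. We deduce that primitive patchworking never produces a hyperbolic hypersurface whose dimension and degree are both at least two. For non-singular tropical limits, we also prove a criterion in every codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article decides, from valuations and signs alone, whether the real varieties near a given tropical limit are all hyperbolic.

\begin{definition}
A real form $f$ of degree $d\geq1$ in $x_0,\dots,x_n$ is \emph{hyperbolic with respect to} a real point $p$ if $f(p)\neq0$ and $\lambda\mapsto f(x+\lambda p)$ has only real roots for each real $x$. It is \emph{stable} if this holds for all $p$ with positive coordinates. A real variety $X\subset\pr^n$ of dimension $r-1$ is \emph{hyperbolic with respect to} a real linear space $E$ of codimension $r$, disjoint from $X$, if the projection $X\to\pr^{r-1}$ from $E$ has only real points above real points.
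\end{definition}

Speyer \cite{Spe} classified the tropical limits of stable plane curves. Br\"and\'en \cite{Bra} and Rinc\'on, Vinzant and Yu \cite{RVY} found necessary conditions on the tropicalisations of stable polynomials and of their analogues in higher codimension. The closest result to ours is the main theorem of Le Texier \cite{LT}. He considers a non-singular real tropical plane curve and a point outside it. He cuts the plane into three sectors around the point, and describes hyperbolicity by conditions on directions, real phases and twists in each sector. We keep his formulation of the problem and his sectors, and remove the hypotheses on the dimension, the limit and the point.

Let $\KR$ be the field of real Puiseux series of Section~\ref{SecPrelim}, let $\Trop=-\val$, and put $N=n+1$. A \emph{real tropical form} $F$ of degree $d$ consists of a non-empty set $A\subset\Z_{\geq0}^N$ of exponents of degree $d$, with heights $\nu_\beta\in\R$ and signs $\delta_\beta\in\{\pm1\}$ for $\beta\in A$. A \emph{realisation} of $F$ is a form $\sum_{\beta\in A}c_\beta x^\beta$ over $\KR$ with $\Trop(c_\beta)=\nu_\beta$ and $\sign(c_\beta)=\delta_\beta$. A \emph{real tropical point} is a pair $(v,\varepsilon)$, where $v\in(\R\cup\{-\infty\})^N$ has a finite coordinate and $\varepsilon\in\{\pm1\}^N$. Its realisations are the points $p$ with $\Trop(p)=v$ and $\varepsilon_ip_i\geq0$. As in \cite{LT}, we call $F$ \emph{hyperbolic with respect to} $(v,\varepsilon)$ if every realisation of $F$ is hyperbolic with respect to every realisation of $(v,\varepsilon)$.

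Put $F(w)=\max_\beta(\nu_\beta+\beta\cdot w)$, and let $D(w)$ be the set of exponents attaining the maximum. The closed \emph{regions} and \emph{sectors} are
\[
R_\beta=\{w\in\R^N:\beta\in D(w)\},\qquad
\sigma_i=\{w\in\R^N:v_i-w_i=\max_j(v_j-w_j)\}.
\]
The sign of $\beta$ in the orthant $s\in\{\pm1\}^N$ is $\delta_\beta s^\beta$. A \emph{wall} in $s$ is a pair $W=(\beta,\gamma)$ of a positive and a negative exponent whose regions meet. We also write $W$ for $R_\beta\cap R_\gamma$, and we put $u(W)=\beta-\gamma$. We call $F$ \emph{simplicial} if $D(w)$ is affinely independent for all $w\in\R^N$. This is the setting of combinatorial patchworking, primitive or not.

\begin{theorem}\label{ThMain}
A real tropical form $F$ is hyperbolic with respect to $(v,\varepsilon)$ if and only if $F(v)\neq-\infty$ and the following conditions hold.
\begin{enumerate}
\item\label{C1} If $R_\beta\cap R_\gamma$ meets $\sigma_i$, then $|\beta_i-\gamma_i|\leq2$. In case of equality, $\beta\equiv\gamma \pmod 2$ and $\delta_\beta=-\delta_\gamma$.
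\item\label{C2} Let $W$ be a wall in an orthant $s$. The numbers $\varepsilon_is_iu_i(W')$, taken over all indices $i$ and all walls $W'$ in $s$ with $W\cap W'\cap\sigma_i\neq\emptyset$, are all non-negative or all non-positive. Here $W'=W$ is allowed.
\end{enumerate}
If $F$ is simplicial, $F(v)\neq-\infty$ and $|D(v)|=1$, then these conditions hold as soon as one realisation of $F$ is hyperbolic with respect to one realisation of $(v,\varepsilon)$.
\end{theorem}

The conditions can be checked in polynomial time (Corollary~\ref{CorTime}). They also show that non-primitive triangulations are unavoidable beyond the plane. Let $\Delta_d$ be the convex hull of all exponents of degree $d$.

\begin{theorem}\label{ThRigid}
Let $n\geq3$ and $d\geq2$. Let $F$ be simplicial with Newton polytope $\Delta_d$, and suppose that all maximal simplices $D(w)$ have odd normalised volume. Then no realisation of $F$ is hyperbolic with respect to any point. In particular, no hypersurface of degree $d$ in $\pr^n$ near a non-singular tropical limit is hyperbolic.
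\end{theorem}

For primitive surfaces, this also follows from the equality of Euler characteristic and signature \cite{Ber}. Without the condition on volumes, there are simplicial hyperbolic examples for all $n$ and $d$ (Example~\ref{ExAll}).

We next consider a real variety $X$ of dimension $r-1\geq1$ and of any codimension, with non-singular tropical limit (Definition~\ref{DefNS}). Let $V\subset\R^N$ be the tropicalisation of its affine cone. Each facet $\phi$ of $V$ carries a set $\E_\phi$ of orthants, its real phase structure \cite{RRS}. An \emph{orientation} of $(V,\E)$ assigns to each $\phi$ and $s\in\E_\phi$ a generator $o(\phi,s)\in\bigwedge^r\Z^N$ of the top exterior power of the tangent lattice of $\phi$, subject to two rules.
\begin{enumerate}[label=(O\arabic*)]
\item For each $s$, the oriented facets with $s\in\E_\phi$ form a cycle in $\R^N$.
\item If $\phi$ contains a ray of direction $-e_i$, then changing $s_i$ reverses $o(\phi,s)$.
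\end{enumerate}
Let $E$ be the kernel of an $r\times N$ matrix $\pi$ of rank $r$ over $\KR$. For each non-zero maximal minor $\pi_I$, let $\chi_I$ be its sign. The \emph{sector} $\sigma_I$ is the set of $w$ at which $I$ maximises $\Trop(\pi_I)+\sum_{i\in I}w_i$.

\begin{theorem}\label{ThCodim}
Suppose that the tropicalisations of $X$ and $E$ are disjoint in $\mathbb T\pr^n$. Then $X$ is hyperbolic with respect to $E$ if and only if $(V,\E)$ has an orientation whose Pl\"ucker coordinates satisfy
\begin{equation}\label{EqCodim}
\chi_I\,s^I\,o_I(\phi,s)\in\{0,1\}
\qquad\text{whenever $\phi\cap\sigma_I\neq\emptyset$ and $s\in\E_\phi$,}
\end{equation}
where $s^I=\prod_{i\in I}s_i$.
\end{theorem}

We do not know whether the last sentence of Theorem~\ref{ThRigid} extends to higher codimension. Nor do we describe the non-simplicial forms for which only some realisations are hyperbolic. Proposition~\ref{PropSextic} shows that, already in the plane, these need not be limits of simplicial hyperbolic forms with the same exponents and signs.

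Section~\ref{SecPrelim} fixes conventions. In Section~\ref{SecHyp} we count roots along real lines and prove Theorems~\ref{ThMain} and~\ref{ThRigid}. In Section~\ref{SecCodim} we prove Theorem~\ref{ThCodim} by computing a topological degree.

\section{Real tropical hypersurfaces}\label{SecPrelim}

\subsection{Puiseux series and hyperbolic forms}

Let $\K$ be the field of locally convergent generalised Puiseux series in $t$. Its real subfield $\KR$ is real closed. By quantifier elimination, $f$ is hyperbolic with respect to $p$ over $\KR$ exactly when $f_t$ is hyperbolic with respect to $p_t$ for all small $t>0$.

Absolute values are taken in the ordered field $\KR$. Paths, connectedness, orientations and degrees are understood in the semialgebraic sense. The Tarski--Seidenberg principle \cite{BCR} lets us use classical facts about polynomials of fixed degree over $\KR$. One of these is G\aa rding's theorem \cite{Gar}: if $f$ is hyperbolic with respect to $p$, then it is so with respect to each point in the component of $\{f\neq0\}$ containing $p$. Another is the following standard lemma.

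\begin{lemma}\label{LemSimple}
Let $h(\lambda,\mu)$ be a polynomial in $\lambda$ whose coefficients are rational functions of $\mu$, regular on an open interval. Suppose that on this interval it has constant degree and only real roots. If $\mu_0$ is a simple zero of $h(0,\mu)$, then the number of positive roots changes by at most one at $\mu_0$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of the root $0$ at $\mu_0$. Near $(0,\mu_0)$, the zero set of $h$ is a graph $\mu-\mu_0=c\lambda^m+\cdots$ with $c\neq0$. If $m\geq2$, some of the $m$ nearby roots are non-real on one side of $\mu_0$. Hence $m=1$.
\end{proof}

\subsection{Regions and sectors}

If $F(v)=-\infty$, then $f(p)=0$ for all realisations. We therefore assume $F(v)\neq-\infty$. After substituting $\varepsilon_ix_i$ for $x_i$, we also assume $\varepsilon=(1,\dots,1)$.

Put $J=\{j:v_j\neq-\infty\}$ and $S(w)=\{i:w\in\sigma_i\}\subset J$. Fix $\alpha\in D(v)$; it is supported in $J$. If $w_j=v_j+C$ for $j\in J$ and the other coordinates of $w$ are fixed, then
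\begin{equation}\label{EqFar}
D(w)=D(v)\quad\text{and}\quad S(w)=J\qquad\text{for large }C.
\end{equation}

\begin{lemma}\label{LemPush}
If $|D(w)|\geq2$, there are a point $w'$ and an index $j\in S(w')$ such that $D(w')\supset D(w)$, $S(w')\supset S(w)$, and the $j$-th coordinate is not constant on $D(w')$.
\end{lemma}

\begin{proof}
Among the points satisfying the two inclusions, choose $w'$ with $(D,S)=(D(w'),S(w'))$ maximal for inclusion. Suppose that every coordinate in $S$ is constant on $D$. Along the ray from $w'$ with direction $\sum_{i\in S}e_i$, the elements of $D$ stay tied with each other, and so do those of $S$. By maximality no new element joins either set, so both sets are constant along the ray.

It follows that $S=J$, and that the elements of $D$ have the largest degree in the variables of $J$ among the elements of $A$. This degree is $d$, since $\alpha\in A$. The elements of $D$ are thus supported in $S$, hence equal. This is a contradiction.
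\end{proof}

\section{Hyperbolic real tropical hypersurfaces}\label{SecHyp}

\subsection{A criterion by root counting}

A smooth hyperbolic hypersurface is a nest of maximal depth \cite{HV}. The following definition records the depth of each region in such a nest, and it makes sense without smoothness. Let $A^\circ=\{\beta:R_\beta\neq\emptyset\}$. We write $s^{(i)}$ for $s$ with its $i$-th sign changed.

\begin{definition}
An \emph{index function} is a map $\iota:A^\circ\times\{\pm1\}^N\to\Z$ such that
\begin{enumerate}[label=(I\arabic*)]
\item $(-1)^{\iota(\beta,s)}=\delta_\beta s^\beta$;
\item $|\iota(\beta,s)-\iota(\gamma,s)|\leq1$ if $R_\beta$ meets $R_\gamma$;
\item $\iota(\beta,s^{(i)})-\iota(\beta,s)=s_i\beta_i$ if $R_\beta$ meets $\sigma_i$.
\end{enumerate}
\end{definition}

By (I1) and (I2), elements of $D(w)$ with the same sign in $s$ have the same index.

\begin{proposition}\label{PropSuff}
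If an index function exists, then $F$ is hyperbolic with respect to $(v,\varepsilon)$.
\end{proposition}

\begin{proof}
Let $f$ and $p$ be realisations. Take $\alpha'\in D(v)$ distinct from $\alpha$. By \eqref{EqFar} and (I3), the difference $\iota(\alpha,\varepsilon)-\iota(\alpha',\varepsilon)$ can be both raised and lowered by changing one sign. By (I2) it is zero. Hence $\delta$ is constant on $D(v)$, and $f(p)\neq0$.

By density, it is enough to consider $x$ such that $x_j\neq0$ for $j\notin J$ and the ratios $x_j/p_j$, $j\in J$, are distinct. Put $y(\lambda)=x+\lambda p$ and $h(\lambda)=f(y(\lambda))$. When $h(\lambda)\neq0$ and $y=y(\lambda)$ lies in the torus, define
\[
I(\lambda)=\iota(\beta,\sign y),
\]
where $\beta\in D(\Trop y)$ is such that $c_\beta y^\beta$ has the sign of $h(\lambda)$. The value does not depend on $\beta$. One valid choice is the largest term, in absolute value, among those having the sign of $h(\lambda)$. So $I$ is semialgebraic, and therefore piecewise constant with finitely many jumps. We claim that its jump at any $\lambda_0$ is at most the order of vanishing of $h$ there.

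If $y(\lambda_0)$ lies in the torus, then $\Trop y$ and $\sign y$ are constant near $\lambda_0$. There is no jump unless $h(\lambda_0)=0$, and then the jump is at most one by (I2).

Otherwise exactly one coordinate $y_i(\lambda_0)$ vanishes, and $i\in J$. Let $m=\min_{\beta\in A}\beta_i$, so that $h$ vanishes to order at least $m$. For small enough $\eta>0$ in $\KR$, the points $y(\lambda_0\pm\eta)$ have the same tropicalisation $w\in\sigma_i$, and $\beta_i=m$ for all $\beta\in D(w)$. If the order is exactly $m$, the same $\beta$ can be used on both sides, and the jump is $m$ by (I3). If the order is larger, the jump is at most $m+1$ by (I2) and (I3). This proves the claim.

For large $\lambda\in\KR$, \eqref{EqFar} and (I3) give $I(-\lambda)-I(\lambda)=\sum_{j\in J}\alpha_j=d$. Thus $h$ has $d$ real roots, counted with multiplicity.
\end{proof}

\begin{proposition}\label{PropNec}
An index function exists in each of the following cases:
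\begin{enumerate}[label=(\alph*)]
\item $F$ is hyperbolic with respect to $(v,\varepsilon)$;
\item $F$ is simplicial, $|D(v)|=1$, and a realisation $f_0$ of $F$ is hyperbolic with respect to one realisation of $(v,\varepsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ range over all realisations in case (a), and put $f=f_0$ in case (b). In case (b), $f_0$ has no zero on the convex set of realisations of $(v,\varepsilon)$, so it is hyperbolic with respect to all of them by G\aa rding's theorem. In both cases $f(p)$ has constant sign. We may assume that it is positive, since replacing $\delta$ by $-\delta$ only shifts index functions by one.

For $f(x)\neq0$, let $\ind(f,x)$ be the number of positive roots of $f(x+\lambda p)$, with multiplicity. It is independent of $p$, it is constant along paths on which $f(x)\neq0$, and $(-1)^{\ind(f,x)}=\sign f(x)$.

Borrowing a term from \cite{Pur}, call $(f,x)$ \emph{$\beta$-lopsided} if
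\[
|c_\beta x^\beta|>\sum_{\gamma\neq\beta}|c_\gamma x^\gamma|.
\]
For each $w\in R_\beta$ and each orthant $s$, there is such a pair with $\Trop x=w$ and $\sign x=s$. In case (a) we multiply $c_\beta$ by a large real number. In case (b) we multiply the $x_j$ by positive real numbers, using that $D(w)$ is linearly independent. The left side can even be made larger than twice the right side.

Take two $\beta$-lopsided pairs in the same orthant. The $\beta$-lopsided pairs whose coefficients and coordinates lie between theirs form a connected set. Indeed, over $\R$ this set is convex in logarithmic coordinates, and its connectedness transfers to $\KR$. So $\ind$ takes a single value $\iota(\beta,s)$ on the $\beta$-lopsided pairs in the orthant $s$. Property (I1) is clear.

For (I2), start from a $\beta$-lopsided pair above $w\in R_\beta\cap R_\gamma$, where $\gamma\neq\beta$. Let $\mu$ run from $1$ to a large real number. In case (a), multiply $c_\gamma$ by $\mu$. In case (b), replace $x_j$ by $\mu^{a_j}x_j$, where $a\in\Z^N$ is positive on $\gamma$ and zero on the other elements of $D(w)$. The path ends at a $\gamma$-lopsided pair. The derivative of $f(x)$ with respect to $\mu$ never vanishes, because the term of $\gamma$ is its only term of lowest valuation. So $f(x)$ has at most one zero along the path, and this zero is simple. Lemma~\ref{LemSimple} gives (I2).

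For (I3), we may assume $s_i=1$. Take a pair above $w\in R_\beta\cap\sigma_i$ which is lopsided with the factor two. Put $\rho=x_i/p_i$. Since $w\in\sigma_i$, each $\rho p_j/x_j$ has non-negative valuation. By multiplying the $p_j$, $j\neq i$, by a small positive real number, we get $\rho p_j\leq\eta|x_j|$ for any prescribed real $\eta>0$.

Let $x^0$ be $x$ with its $i$-th coordinate set to zero, and let $y=x^0+\lambda p$ with $\lambda\in\K$. For $|\lambda|\leq\rho$ we have $y_i=\lambda p_i$ and $|y_j/x_j-1|\leq\eta$ for $j\neq i$. If $\eta$ is small, $(f,y)$ is therefore $\beta$-lopsided on the circle $|\lambda|=\rho$. By Rouch\'e's theorem, $f(y)$ has exactly $\beta_i$ roots inside the circle. They are real, so
\[
\ind(f,x^0-\rho p)-\ind(f,x^0+\rho p)=\beta_i.
\]
The two points are $\beta$-lopsided and lie in the orthants $s^{(i)}$ and $s$. This is (I3).
\end{proof}

\subsection{The local criterion}

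\begin{proof}[Proof of Theorem~\ref{ThMain}]
By Propositions~\ref{PropSuff} and~\ref{PropNec}, it remains to show that \eqref{C1} and \eqref{C2} are equivalent to the existence of an index function.

Let $\iota$ be an index function, and suppose that $R_\beta\cap R_\gamma$ meets $\sigma_i$. The difference $\iota(\gamma,s)-\iota(\beta,s)$ lies in $\{-1,0,1\}$, and changing $s_i$ subtracts $s_i(\beta_i-\gamma_i)$ from it. So $|\beta_i-\gamma_i|\leq2$. In case of equality the difference is never zero, so $\beta$ and $\gamma$ have opposite signs in every orthant. This proves \eqref{C1}.

For a wall $W=(\beta,\gamma)$ in $s$, put $\kappa(W)=\iota(\gamma,s)-\iota(\beta,s)=\pm1$. The same computation gives
\begin{equation}\label{EqKappa}
\kappa(W)\,s_i\,u_i(W)\geq0\qquad\text{if $W$ meets $\sigma_i$.}
\end{equation}
Two walls in $s$ that meet have the same $\kappa$. This proves \eqref{C2}.

Conversely, assume \eqref{C1} and \eqref{C2}, and fix $s$. Let $W$ and $W'$ be walls through a point $w$, possibly equal. Take $w'$ and $j$ from Lemma~\ref{LemPush}. The set $D(w')$ contains both signs, and the $j$-th coordinate is not constant on it. So some wall $W''$ through $w'$ has $u_j(W'')\neq0$. The non-zero number $s_ju_j(W'')$ appears in condition \eqref{C2} for both $W$ and $W'$. Hence the common sign $\kappa(W)$ of the non-zero numbers in \eqref{C2} is well defined, and $\kappa(W)=\kappa(W')$.

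Define an alternating $1$-cochain on the nerve of the cover $(R_\beta)$ of $\R^N$. Its value is $\kappa(W)$ on a wall $W=(\beta,\gamma)$, and $0$ on a pair with equal signs. It is a cocycle, because walls through a common point have the same $\kappa$. The regions are convex polyhedra, so the nerve is contractible. Thus there is an integer function $\iota(\cdot,s)$ such that the cochain equals $\iota(\gamma,s)-\iota(\beta,s)$. We normalise it by
\[
\iota(\alpha,s)=\frac{1-\delta_\alpha}{2}+\sum_{s_j=-1}\alpha_j.
\]
Then (I1) and (I2) hold. Moreover, if $R_\beta\cap R_\gamma$ meets $\sigma_j$ and $\beta_j>\gamma_j$, then
\begin{equation}\label{EqJump}
\iota(\gamma,s)-\iota(\beta,s)=
\begin{cases}
s_j&\text{if $\beta$ and $\gamma$ have opposite signs in $s$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

To prove (I3), fix $i\in J$ and $s$ with $s_i=1$, and put
\[
\psi(\beta)=\iota(\beta,s^{(i)})-\iota(\beta,s)-\beta_i.
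\]
We have $\psi(\alpha)=0$, and $R_\alpha$ meets the connected set $\sigma_i$. So it suffices to show that $\psi$ is constant on $D(w)$ for each $w\in\sigma_i$. By Lemma~\ref{LemPush}, we may assume that some coordinate $j\in S(w)$ is not constant on $D(w)$. We take $j=i$ if possible. It is enough to compare $\beta,\gamma\in D(w)$ with $\beta_j>\gamma_j$, since such pairs connect $D(w)$.

If $j=i$, then by \eqref{C1} the exponents $\beta$ and $\gamma$ have opposite signs in exactly $\beta_i-\gamma_i$ of the two orthants $s$ and $s^{(i)}$. So \eqref{EqJump} gives $\psi(\beta)=\psi(\gamma)$. If $j\neq i$, then $\beta_i=\gamma_i$, and the right side of \eqref{EqJump} is the same for $s$ and $s^{(i)}$. Again $\psi(\beta)=\psi(\gamma)$.
\end{proof}

\begin{remark}
For non-singular plane curves, \eqref{C2} plays the role of the conditions of \cite{LT} on real phases, twists and relative twists. Condition \eqref{C1} is imposed on edges, whereas its counterpart in \cite{LT} is imposed on vertices. This matters when a single point $v$ is used, because an edge can cross a sector containing neither of its ends. For instance, take
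\[
f=x_1^2+x_0x_2+t^2x_1(x_0+x_2)+t^5(x_0^2+x_2^2),\qquad p=(1,t^{-1},1).
\]
The three conditions of \cite{LT} hold at $v=(0,1,0)$, but the line $x_0=x_2$ through $p$ contains no real point of the conic. Here \eqref{C1} fails, since the edge between the regions of $x_1^2$ and $x_0x_2$ crosses $\sigma_1$.
\end{remark}

Deciding whether a real cubic form is hyperbolic is co-NP-hard \cite{Sau}. The tropical question is easier, although there are $2^N$ orthants.

\begin{corollary}\label{CorTime}
Given the list of exponents, signs and rational heights of $F$, and a rational point $(v,\varepsilon)$, one can decide in polynomial time whether $F$ is hyperbolic with respect to $(v,\varepsilon)$. Both $n$ and $d$ may vary.
\end{corollary}

\begin{proof}
A violation of \eqref{C1} or \eqref{C2} involves at most six exponents and two indices. For each choice of these, the required intersections are tested by linear programming. The existence of a violating orthant amounts to at most eight linear equations over $\Z/2\Z$.
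\end{proof}

The next corollary extends the non-singular case of Speyer's theorem \cite{Spe}.

\begin{corollary}
All realisations of $F$ are stable if and only if $\delta$ is constant on $A^\circ$ and any two distinct exponents whose regions meet differ by a vector $e_i-e_j$.
\end{corollary}

\begin{proof}
Assume stability, and take $v\in R_\beta\cap R_\gamma$. This point lies in every sector. By (I3), $\iota(\beta,s)-\iota(\gamma,s)$ varies by $\sum_i|\beta_i-\gamma_i|$ as $s$ varies, so this sum is at most $2$. We saw in the proof of Proposition~\ref{PropSuff} that $\delta_\beta=\delta_\gamma$. Conversely, $\sum_{s_i=-1}\beta_i$ is an index function for every finite $v$, up to an additive constant.
\end{proof}

\subsection{The non-singular case in higher dimension}

\begin{proof}[Proof of Theorem~\ref{ThRigid}]
Suppose that a realisation $f$ is hyperbolic with respect to $p$. By G\aa rding's theorem we may take $p$ in the torus. Choose $\gamma\in D(\Trop p)$ whose term has the sign of $f(p)$. Choose $a\in\Z^N$ positive on $\gamma$ and zero on the rest of $D(\Trop p)$. For small real $\eta>0$, the value $|f|$ increases along the path $(\mu^{a_j}p_j)_j$, $1\leq\mu\leq t^{-\eta}$. At the end of this path, $\gamma$ is the only dominant exponent. So Proposition~\ref{PropNec}(b) gives an index function $\iota$ for some finite $v$, and \eqref{C1} and \eqref{C2} hold.

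Let $T=D(w)$ be a maximal simplex, and choose $i\in S(w)$. Since the volume of $T$ is odd, its edges at a vertex are linearly independent modulo $2$. Hence all sign patterns on $T$, taken up to a global sign, occur in equally many orthants. Also, by \eqref{C1}, the $i$-th coordinate takes exactly two values on $T$.

If both values were taken at least twice, some orthant would show both signs on each level. This would give walls through $w$ with $u_i=1$ and $u_i=-1$, contrary to \eqref{C2}. So one level is a single vertex $\theta$. By \eqref{EqKappa}, applied to a wall involving $\theta$, there is a signed monomial $\kappa_T(s)=\pm s_is^\theta$ such that
\begin{equation}\label{EqChar}
\iota(\gamma,s)-\iota(\beta,s)=\tfrac12\kappa_T(s)\,(\delta_\beta s^\beta-\delta_\gamma s^\gamma)
\qquad\text{for all $s$ and all }\beta,\gamma\in T.
\end{equation}

Suppose that $T$ and $T'$ share a facet. Then $\kappa_T(s)=\kappa_{T'}(s)$ whenever the signs on that facet are not constant. This happens for a proportion $1-2^{1-n}\geq3/4$ of the orthants. Distinct signed monomial functions agree on at most half of the orthants, so $\kappa_T=\kappa_{T'}$. Thus there is a single signed monomial $\kappa$, and
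\[
c(s)=\iota(\beta,s)+\tfrac12\kappa(s)\delta_\beta s^\beta
\]
does not depend on $\beta\in A^\circ$.

Now fix any $i$. If $\beta_i=0$, then $R_\beta$ contains a ray of direction $-e_i$, so it meets $\sigma_i$. By (I3), $\iota(\beta,s)$ does not depend on $s_i$. Apply \eqref{EqChar} to an edge in the facet $\{\beta_i=0\}$ of $\Delta_d$, in an orthant where its ends have opposite signs. We find that $\kappa$ does not involve $s_i$, and then neither does $c$. So $c$ is constant, and $\iota$ takes only the values $c\pm\frac12$. But $\iota(\alpha,-\varepsilon)-\iota(\alpha,\varepsilon)=d\geq2$, a contradiction.
\end{proof}

\subsection{Examples from Sturm sequences}

Let $g_0=1,g_1,\dots,g_d$ be forms over $\R$ in $y=(x_1,\dots,x_n)$ with $\deg g_k=k$. Suppose that
\begin{equation}\label{EqSturm}
g_{k-1}g_{k+1}<0\quad\text{at each non-zero real zero of $g_k$, for $0<k<d$.}
\end{equation}
Then $f=\sum_kt^{k^2}x_0^{d-k}g_k(y)$ is hyperbolic with respect to $e_0$. Indeed, normalise $y\in\KR^n$ by $\max|y_i|=1$. Whenever $g_k(y)$ has valuation zero, the $k$-th term dominates at $x_0=\pm t^{2k}$. Two consecutive such indices either differ by one, which gives one real root, or differ by two with opposite signs, which gives two. We obtain at least $d-1$ real roots, and hence $d$.

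\begin{example}\label{ExAll}
Take $g_{2j}=(-1)^j\sum_iy_i^{2j}$ for $j\geq1$, and take arbitrary forms $g_k$ for odd $k$. The evaluations at even $k$ already give $2\lfloor d/2\rfloor$ real roots. They do so for every realisation of the tropical form of $f$, even after its heights are changed by less than $1/2$. Generic choices give simplicial hyperbolic forms with Newton polytope $\Delta_d$, for all $n$ and $d$.
\end{example}

By \cite{Spe}, every tropical limit of stable plane curves with full support can be perturbed to a non-singular one which is still stable. The analogue for hyperbolic curves fails, even if non-primitive triangulations are allowed.

\begin{proposition}\label{PropSextic}
There is a ternary sextic $f$, hyperbolic with respect to $e_0$, such that no real tropical form with the same exponents and signs is hyperbolic with respect to the tropical point of $e_0$.
\end{proposition}

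\begin{proof}
Write $y=x_1/x_2$, and take the homogenisations of
\begin{gather*}
g_1=y+1,\qquad g_2=-(y^2+1),\qquad g_3=(2y+3)g_2,\qquad g_4=(y+1)(y+2)g_2,\\
g_5=-y^5-4(y^2-1)^2,\qquad g_6=(2y+1)(y+4)g_4.
\end{gather*}
The polynomial $g_5$ is negative for $y\geq0$, and has signs $+,-,+,-$ at $-4,-2,-1,-\frac12$. By Descartes' rule, this locates all its real roots. Condition \eqref{EqSturm} follows, so the associated $f$ is hyperbolic.

Suppose that a real tropical form with the same exponents and signs is hyperbolic, and let $f'=\sum x_0^{6-k}g'_k$ be a realisation. For $y>0$ we have $g'_4g'_6>0$. If $g'_5(y)$ vanished, the squares of the reciprocal roots of $f'$ in $x_0$ would have negative sum. Hence $-g'_5=ay^5+by^4-cy^2+e$ is positive for $y>0$, where $a,b,c,e>0$. This also holds for the realisation with $5c$ in place of $c$, so
\[
5cz^2<az^5+bz^4+e\qquad\text{for }z>0.
\]
At a positive root of $q(z)=-g'_5(-z)$, this gives $2cz^2<az^5$, and then $zq'(z)=-az^5+2cz^2-4e<0$. So $g'_5$ has exactly one negative root, which is simple.

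The polynomial $\partial f'/\partial x_0$ has only real roots in $x_0$, and its constant term is $g'_5$. By Descartes' rule it has one positive root for $y=0$, and four for $y\ll0$. This contradicts Lemma~\ref{LemSimple}.
\end{proof}

\section{Hyperbolic real tropical varieties}\label{SecCodim}

\subsection{Orientations of the real part}

Let $\hat X\subset\K^N$ be the affine cone over $X$, and let $M$ be its set of non-zero real points. We use the following facts about the initial degenerations $X_w\subset(\C^\times)^N$ of $\hat X$ \cite[Chapters 2 and 3]{MS}. There is a polyhedral structure on $V$ such that $X_w$ is a fixed scheme $X_\tau$ on the relative interior of each cell $\tau$. This scheme is invariant under the subtorus tangent to $\tau$. If $\tau\subset\tau'$, then $X_{\tau'}$ is an initial degeneration of $X_\tau$.

\begin{definition}\label{DefNS}
A smooth real variety $X\subset\pr^n_\K$, transverse to all coordinate subspaces, has \emph{non-singular tropical limit} if each $X_\tau$ is the torus part of a linear subspace in suitable monomial coordinates (compare \cite[Section 4]{RRS}). For a facet $\phi$, we let $\E_\phi$ be the set of orthants met by $X_\phi(\R)$.
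\end{definition}

For $x$ in the torus, let $\bar x$ be its vector of leading coefficients. The \emph{logarithmic tangent space} at $x\in\hat X$ is $x^{-1}T_x\hat X$, where $x$ acts as a diagonal matrix. Since $X_w$ is smooth, Hensel's lemma lifts each of its real points to a point $x\in M$ above $w$. The logarithmic tangent space at $x$ reduces at $t=0$ to that of $X_w$ at $\bar x$. An orientation of $M$ selects a unit vector $g(x)\in\bigwedge^r(x^{-1}T_xM)$. We write $\bar g(x)\in\bigwedge^r\R^N$ for its value at $t=0$.

The next statement is an oriented counterpart of the patchworking theorem of Rau, Renaudineau and Shaw \cite{RRS}. We prove it directly.

\begin{proposition}\label{PropOr}
Orientations of $M$ correspond bijectively to orientations of $(V,\E)$. Under this correspondence, $\bar g(x)$ is a positive multiple of $o(\phi,s)$ whenever $x$ lies in the orthant $s$ and above the relative interior of $\phi$.
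\end{proposition}

\begin{proof}
\textbf{(I) Local models.} Let $K(\tau,s)$ be the closure of the set of unit $r$-vectors spanning logarithmic tangent spaces of $X_\tau(\R)$ in the orthant $s$. Use monomial coordinates in which $X_\tau$ is a linear space $L$. The points $y$ of $L$ in one orthant form a convex set, and the Pl\"ucker coordinates $L_I/y^I$ have constant signs on it. So $K(\tau,s)$ is either empty or has two opposite components, strictly separated by a hyperplane. If $\tau\subset\tau'$, then $X_{\tau'}$ is a limit of translates of $L$ by positive diagonal matrices. Hence $K(\tau',s)\subset K(\tau,s)$.

Fix $s$. Call a choice of components $K^+(\tau,s)$ \emph{coherent} if it respects these inclusions. We claim that coherent choices are the same as orientations of the facets satisfying (O1).

If $K(\tau,s)\neq\emptyset$, the cells $\tau'\supset\tau$ with $K(\tau',s)\neq\emptyset$ define a subdivision of the positive Bergman fan of an acyclic oriented matroid of rank $r$. Ardila, Klivans and Williams \cite{AKW} showed that this fan is the product of a line with the cone over an $(r-2)$-sphere. So it is pure and connected in codimension one, and each of its ridges lies in two facets.

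For a ridge $\tau$, the logarithmic image of $X_\tau(\R)$ in the orthant $s$ is the product of the tangent space of $\tau$ with an arc. The two ends of this arc follow the two facets. A component of $K(\tau,s)$ orients one end inwards and the other outwards, which is the cycle condition at $\tau$. Thus a coherent choice satisfies (O1). Conversely, under (O1), connectedness in codimension one puts the orientations of all facets around any cell $\tau$ in one component of $K(\tau,s)$. These components are coherent. The claim follows.

\textbf{(II) One orthant.} Let $M_s$ be the part of $M$ in the open orthant $s$. Given a coherent choice, define $g(x)$ by requiring $\bar g(x)\in K^+(\tau,s)$, where $\tau$ is the smallest cell containing $\Trop x$. Let $\Omega$ be a real linear form that is positive on $K^+(\tau,s)$. Above the open star of $\tau$, the vector $g$ is characterised by $\Omega(g)>0$. A path in $M_s$ has bounded tropicalisation. It is therefore covered by finitely many boxes $\{t^{a_j}<|x_j|<t^{b_j}\}$, in each of which $M_s$ lies above one open star. Thus $g$ is semialgebraic and continuous along every path, so it orients $M_s$.

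Conversely, let $M_s$ be oriented. Take $w$ in the relative interior of $\tau$, and a linear form $\Omega$ separating the components of $K(\tau,s)$. To obtain a coherent choice, it suffices to show that $\Omega(g(x))$ has constant sign for $\Trop x$ near $w$. It does not vanish there, so we need only join such points by paths whose tropicalisations stay near $w$.

After a monomial change of coordinates and a rescaling, $w=0$, the orthant is positive, and $X_w$ is a linear graph $z''=\ell(z')$. Then $\hat X$ satisfies real equations
\[
z''=\ell(z')+h(z',z''),
\]
where the Laurent polynomials $h$ have coefficients of positive valuation. Let $Q$ be the box $\{t^\eta\leq z_j\leq t^{-\eta}\}$. For small real $\eta>0$, both $h$ and its first derivatives are bounded by $t^{4\eta}$ within distance $t^{2\eta}$ of $Q$.

Let $y$ run along the segment between two points of $M_s\cap Q$. Then $|y''-\ell(y')|\leq t^{4\eta}$. So $z''\mapsto\ell(y')+h(y',z'')$ is a contraction of the ball of radius $t^{2\eta}$ about $y''$. Its fixed points give a path between the two given points. Along this path the equations define a smooth variety of dimension $r$, in which $\hat X$ is open and closed. Hence the path lies in $M_s$, as required.

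\textbf{(III) Gluing the orthants.} By transversality, we need only consider points $x^0\in M$ with exactly one vanishing coordinate, say the $i$-th. Choose an arc $x(\eta)$ in $M$ through $x^0$ with $x_i(\eta)=\eta$. For small $\eta>0$ in $\KR$, the points $x(\pm\eta)$ have the same tropicalisation. It moves along a ray of direction $-e_i$ in the relative interior of a cell $\tau$. In particular, $K(\tau,s)=K(\tau,s^{(i)})$.

Let $\xi$ be a continuous unit tangent $r$-vector near $x^0$. By transversality, $\eta\,x(\eta)^{-1}\xi(x(\eta))$ has a non-zero limit as $\eta\to0$. So the orientations on the two sides glue at $x^0$ exactly when $\bar g(x(-\eta))=-\bar g(x(\eta))$ for small $\eta$. This means $K^+(\tau,s^{(i)})=-K^+(\tau,s)$, which is (O2) for the facets containing $\tau$.

Finally, every instance of (O2) arises in this way. Suppose that $s\in\E_\phi$ and that $w-\R_{\geq0}e_i$ lies in the relative interior of $\phi$. There are points of $M_s$ above all points of this ray. Their coordinates other than $x_i$ lie in a closed box, whose tropicalisation can be taken arbitrarily small. So the closure of $M_s$ contains a point $x^0$ with $x^0_i=0$ and with its other coordinates in that box. For a small enough box, the cell associated with $x^0$ is $\phi$.
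\end{proof}

\subsection{Transverse real intersection}

Let $U$ be an integer $c\times N$ matrix of rank $c$ modulo $2$, with rows $U^1,\dots,U^c$. Let $S_1,\dots,S_c$ be disjoint sets of column indices, and let $\Theta$ be the $c\times c$ matrix whose $j$-th column is the sum of the columns in $S_j$. A \emph{transversal} $B$ consists of one element of each $S_j$. We order the columns of the submatrix $U_B$ by $j$.

\begin{lemma}\label{LemBin}
Let $\theta\in(\R^\times)^c$. Suppose that $\det\Theta\neq0$ and that $\det U_B\in\{0,\pm1\}$ for all transversals. Suppose also that, for each $s\in\{\pm1\}^N$ satisfying $s^{U^l}=\sign\theta_l$ for all $l$, the non-zero numbers $s^B\det U_B$ are equal. Then all solutions in $(\C^\times)^c$ of
\[
\prod_jz_j^{\Theta_{lj}}=\theta_l\qquad(1\leq l\leq c)
\]
are real and simple.
\end{lemma}

\begin{proof}
There are $|\det\Theta|$ solutions, and they are simple. Let $\mathcal B$ be the set of transversals with $\det U_B\neq0$. By multilinearity, $\det\Theta=\sum_{B\in\mathcal B}\det U_B$. Fix $B_0\in\mathcal B$.

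For $B\in\mathcal B$, the monomial $s^Bs^{B_0}$ is constant on the orthants in the statement. Hence the sum of the indicator vectors of $B$ and $B_0$ equals $\lambda_BU$ modulo $2$, for a unique row vector $\lambda_B\in(\Z/2\Z)^c$. Moreover,
\[
\sign\theta^{\lambda_B}=\det U_B\det U_{B_0}.
\]
Summing over each $S_j$ shows that $\lambda_B$ lies in the left kernel $H$ of $\Theta$ modulo $2$. The map $B\mapsto\lambda_B$ is injective, so
\[
|\det\Theta|\leq|\mathcal B|\leq|H|.
\]
By the Smith normal form, $|H|$ divides $\det\Theta$. Both inequalities are therefore equalities.

It follows that the $\det U_B$, $B\in\mathcal B$, are equal, and that $\theta^\lambda>0$ for every $\lambda\in H$. So the system for the signs of the $z_j$ is solvable, and it has $|H|=|\det\Theta|$ solutions. Each of them gives one real solution.
\end{proof}

\subsection{The criterion in any codimension}

Let $d=\deg X$. We use the following form of the linking number criteria of \cite{KSh,KLM}: the variety $X$ is hyperbolic with respect to $E$ if and only if $M$ has an orientation for which the proper map $\pi:M\to\KR^r\setminus\{0\}$ has degree $d$.

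To see this, suppose first that $X$ is hyperbolic. A finite surjective morphism of smooth varieties with only real points above real points is unramified at real points \cite[Theorem 2.19]{KS}. So we can pull back the orientation of $\KR^r$. Conversely, if the degree is $d$, each regular value has $d$ real preimages, all with positive Jacobian. By continuity, all fibres above real points are real, and the Jacobian is nowhere negative.

\begin{proof}[Proof of Theorem~\ref{ThCodim}]
For $a\in\R^N$, replacing $E$ by $t^{-a}E$ translates the sectors by $a$ and keeps the signs $\chi_I$. The tropicalisations of $X$ and $E$ are compact and disjoint. So, for small $a$, the segment of diagonal matrices from the identity to $t^{-a}$ moves $E$ without meeting $X$. Such a \emph{small translation} preserves the degree of $\pi$, for any orientation of $M$.

Let $x\in M_s$ lie above a point $w$ in the relative interior of a facet $\phi$. The Jacobian of $\pi$ at $x$ is a positive multiple of $\sum_I\pi_Ix^Ig_I(x)$. By Proposition~\ref{PropOr}, it has the sign of
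\begin{equation}\label{EqJac}
\sum_{I:\,w\in\sigma_I}\bar\pi_I\,\bar x^I\,o_I(\phi,s)
\end{equation}
whenever this sum is non-zero. Here $\bar\pi_I$ is the leading coefficient of $\pi_I$.

Assume that $X$ is hyperbolic, and orient $M$ so that the degree is $d$. Let $\phi$ meet $\sigma_I$, with $o_I(\phi,s)\neq0$. The sector $\sigma_I$ is a full-dimensional polyhedron. So, after a small translation, its interior contains a point $w$ of the relative interior of $\phi$. Then \eqref{EqJac} has a single term, which gives $\chi_Is^Io_I(\phi,s)>0$.

After row operations, $\pi t^{-w}$ reduces at $t=0$ to the coordinate projection onto $\C^I$. On the torus coset $X_\phi$, this projection is an unramified covering of $(\C^\times)^I$ of degree $|o_I|$. The preimage of $\{\pm1\}^I$ consists of $2^r|o_I|$ points with the same absolute values, and at most $2^r$ of them are real. By Hensel's lemma, a non-real one would lift to a non-real point of $\hat X$ with real image under $\pi$. Hence $|o_I|=1$, which proves \eqref{EqCodim}.

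Conversely, assume \eqref{EqCodim}, and orient $M$ by Proposition~\ref{PropOr}. Disjoint polyhedra are at positive distance, so \eqref{EqCodim} survives small translations. Choose a real fibre $\Lambda$ of $\pi:\K^N\to\K^r$ transverse to all coordinate subspaces. Apply the same small generic translation to $E$ and $\Lambda$.

In a boundary torus of codimension $k\geq1$, the dimensions of $\hat X$ and $\Lambda$ add up to at most $N-2k<N-k$. Their tropicalisations there are now disjoint. So the $d$ points of $\hat X\cap\Lambda$, counted with multiplicity, lie in $(\K^\times)^N$. Each lies above a point $w$ where a facet $\phi$ of $V$ and a facet of $\Trop\Lambda$ meet transversely in their relative interiors.

Fix such a $w$, and put $c=N-r$. The initial degeneration $\Lambda_w$ is the complement of a hyperplane arrangement in an affine space, and it is also a coset of a $c$-dimensional torus. So the arrangement consists of $c$ independent hyperplanes. Multiplying the coordinates by non-zero real numbers does not affect \eqref{EqCodim}. After doing so, we have a partition $S_0,\dots,S_c$ of the indices with
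\[
\Lambda_w=\{x:\ x_i=1\text{ for }i\in S_0,\ \ x_i=z_j\text{ for }i\in S_j,\ j\geq1,\ \ z\in(\C^\times)^c\}.
\]
The reduction of $t^wE$ is the direction space of this affine space. It is spanned by the indicator vectors of $S_1,\dots,S_c$. Hence $w\in\sigma_I$ exactly when the complement $B$ of $I$ is a transversal.

Write $X_\phi=\{x:x^{U^l}=\theta_l,\ 1\leq l\leq c\}$, where the rows of $U$ form a basis of the lattice orthogonal to $\phi$. Duality of Pl\"ucker coordinates gives $|o_I|=|\det U_B|$. It also shows that $\bar\pi_Io_I(\phi,s)$ equals $\det U_B$ times a non-zero factor independent of the transversal $B$. Transversality means $\det\Theta\neq0$. Thus \eqref{EqCodim} gives all the hypotheses of Lemma~\ref{LemBin}, and the points of $X_w\cap\Lambda_w$ are real and simple.

By Hensel's lemma, each of these points has a unique lift to $\hat X\cap\Lambda$, which is therefore real and simple. At each lift the terms of \eqref{EqJac} are non-negative and not all zero. So the fibre consists of $d$ real points with positive Jacobian. The degree is $d$, and $X$ is hyperbolic with respect to $E$.
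\end{proof}

\end{document}
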